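\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[itemize]{label=--}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\rch}{\operatorname{rch}}
\newcommand{\wfs}{\operatorname{wfs}}
\newcommand{\sdr}{\operatorname{sdr}}
\newcommand{\rmin}{\mathrm{rch}_{\min}}

\title{Optimal Reach Estimation by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

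\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the rates of Aamari, Berenfeld and Levrard for
estimating the reach of a $d$-dimensional $\cC^k$ submanifold of $\R^D$ from
$n$ independent points. The estimator is the largest reach of a manifold of
the model that fits the sample. It never underestimates, and its excess is
controlled by a Taylor expansion at one or two points. Its risk is
$O(n^{-(k-2)/d})$ in general and $O(n^{-k/d})$ in the presence of a
bottleneck. These bounds carry no logarithmic factor and match the known
lower bounds. The same lemmas also yield the original theorem for the
original estimator.
\end{abstract}

\section{Introduction}

\subsection{Geometric Inference}

Many statistical methods assume that a sample $\X_n=\{X_1,\dots,X_n\}$ of
$\R^D$ lies on an unknown submanifold $M$ of small dimension $d$. One may
then try to recover $M$ itself~\cite{GPVW}, its homology~\cite{NSW}, or its
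tangent spaces and curvature~\cite{AL}. The guarantees for these tasks
depend on the \emph{reach} $\rch(M)$, the largest radius within which points
have a unique nearest neighbor on $M$~\cite{Federer}.

\subsection{Estimating the Reach}

A small reach has two possible causes: a point of high curvature, or a
bottleneck where two parts of $M$ face each other. Earlier work on its
estimation includes the following.
\begin{itemize}
\item Aamari, Kim, Chazal, Michel, Rinaldo and Wasserman~\cite{AKC} proved
this dichotomy and studied a $\cC^3$ model with observed tangent spaces.
Their estimator is always at least $\rch(M)$, and they analyze it only near
the points where the reach is attained. We borrow both features.
\item Berenfeld, Harvey, Hoffmann and Shankar~\cite{BHHS} used the convexity
defect function over $\cC^k$ models. They proved lower bounds of order
$n^{-(k-2)/d}$ in general and $n^{-k/d}$ in the bottleneck case.
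\item Cholaquidis, Fraiman and Moreno~\cite{CFM} and
Cotsakis~\cite{Cotsakis} gave computable procedures that converge under
weak regularity assumptions.
\item Aamari, Berenfeld and Levrard~\cite[Theorem~6.6]{ABL} attained both
lower bounds, up to logarithms, with a single estimator. Their proof combines
the local polynomial analysis of~\cite{AL}, a uniform curvature bound,
geodesic distance estimation, and a stability theory for a new invariant, the
spherical distortion radius.
\end{itemize}
The last result is the one we reprove.

\subsection{Interpolation}

Consider all the manifolds of the model that pass through the sample, up to a
small tolerance, and return the largest of their reaches. Since $M$ is one of
them, it is enough to show that no other one has a much larger reach. For
this, we restrict a local equation of the competitor to $M$. The result is a
smooth function that almost vanishes at the sample points, so its derivatives
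are small. Its value and first two derivatives measure the differences in
position, tangent space and curvature between the two manifolds.

The ingredients have a long history.
\begin{itemize}
\item Optimizing a functional over all models compatible with the data is the
principle of one-sided inference~\cite{Donoho}. Selecting a manifold within
the model was used for Hausdorff estimation in~\cite{GPVW}.
\item Bounds for functions with scattered zeros are standard in approximation
theory~\cite{NWW}. We prove the one we need by the norming set argument
of~\cite{JSW,NWW}.
\end{itemize}

\subsection{Contribution and Outline}

Sections~\ref{sec:model} and~\ref{sec:reach} recall the model and the
classical facts that we use. The argument then has two parts.
\begin{itemize}[leftmargin=6em]
\item[(Section~\ref{sec:stab})] A manifold that fits a locally dense subset
of $M$ cannot have a much larger reach than $M$.
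\item[(Section~\ref{sec:opt})] The main result, Theorem~\ref{thm:main},
follows. It gives the rates of~\cite{ABL} over the same models, without
logarithms, and with a constant that does not depend on the gap between the
curvature radius and the bottleneck scale.
\end{itemize}
The whole proof is in Appendices~\ref{app:stab} and~\ref{app:main}. It uses
no result of~\cite{ABL} and no estimation result of~\cite{AL}. Since the
theorem of~\cite{ABL} names a particular estimator, we also derive it for
that estimator (Theorem~\ref{thm:twostep}, Appendix~\ref{app:twostep}). That
derivation is not needed for Theorem~\ref{thm:main}.

\subsection{General Notation}

We write $\|\cdot\|$ for Euclidean and operator norms, $\ball(x,r)$ for
closed balls, $\ball_T(0,r)$ for balls in a subspace $T$, and $\dd(x,K)$ for
the distance to a set. The differential of order $j$ at $v$ is $\dd^j_v$. The
unit ball of $\R^d$ has volume $\omega_d$. The positive constants $c,C$ may
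change from line to line. Unless stated otherwise, they depend only on
$d,k,\rmin,\mathbf L$ and $f_{\min}$, and never on $D$.

\section{Geometric and Statistical Model}\label{sec:model}

The models are those of~\cite{AL,ABL}. Fix $1\le d<D$, $k\ge2$, and positive
numbers $\rmin$, $f_{\min}$, $f_{\max}$ and $\mathbf L=(L_2,\dots,L_k)$.

\begin{definition}
The class $\cC$ consists of the compact connected $d$-dimensional
submanifolds $M\subset\R^D$ without boundary such that $\rch(M)\ge\rmin$ and
such that every $p\in M$ has a one-to-one $\cC^k$ parametrization
\[
\Psi_p:\ball_{T_pM}\bigl(0,1/(4L_2)\bigr)\to M,\qquad
\Psi_p(v)=p+v+N_p(v),
\]
with $N_p(0)=0$, $\dd_0N_p=0$ and $\|\dd^jN_p\|\le L_j$ for $2\le j\le k$.
\end{definition}

\begin{definition}
The model $\cP$ consists of the distributions $P$ whose support $M$ is in
$\cC$ and whose density with respect to the volume on $M$ takes values in
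$[f_{\min},f_{\max}]$.
\end{definition}

By~\cite[Lemma~5.3]{NSW}, the volume of $M\cap\ball(p,s)$ is at least
$\omega_ds^d(1-s^2/(4\rch(M)^2))^{d/2}$ for $p\in M$ and $s\le\rch(M)/2$.
For such $p$ and $s$, therefore,
\begin{equation}\label{eq:mass}
P(\ball(p,s))\ge f_{\min}\,\omega_d\,(4s/5)^d .
\end{equation}
Taking $s=\rch(M)/2$ shows that
$\rch(M)\le R_{\max}:=\frac52(f_{\min}\omega_d)^{-1/d}$ over $\cP$.

\section{Reach, Curvature and Bottlenecks}\label{sec:reach}

Let $M\in\cC$. We use two standard descriptions of its reach.

\begin{theorem}[{\cite[Theorem~4.18]{Federer}}]\label{thm:federer}
For all $x,y\in M$, we have $2\rch(M)\,\dd(y-x,T_xM)\le\|y-x\|^2$.
\end{theorem}

Let $\II_p$ be the second fundamental form at $p$, and let
$R_\ell(M):=\min_{p\in M}\|\II_p\|^{-1}$ be the minimal curvature radius. A
\emph{bottleneck} is a pair $p,q\in M$ with $\|p-q\|=2\rch(M)$ whose midpoint
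is at distance $\rch(M)$ from $M$. As $p$ is then a nearest point to the
midpoint, $q-p$ is orthogonal to $T_pM$.

\begin{theorem}[{\cite[Proposition~6.1]{NSW}, \cite[Theorem~3.4]{AKC}}]
\label{thm:dichotomy}
We have $\rch(M)\le R_\ell(M)$. If the inequality is strict, then $M$ has a
bottleneck.
\end{theorem}

The weak feature size $\wfs(M)$ is the distance from $M$ to the critical
points of $\dd(\cdot,M)$ outside $M$. Such points have several nearest
neighbors on $M$, so $\wfs(M)\ge\rch(M)$. For $\alpha>0$, set
\[
\cP_\alpha:=\{P\in\cP : R_\ell(M)\ge\wfs(M)+\alpha\}.
\]
By Theorem~\ref{thm:dichotomy}, the support of every $P\in\cP_\alpha$ has a
bottleneck.

For $k\ge3$ and suitable model parameters, the minimax risk for $\rch(M)$ is
at least of order $n^{-(k-2)/d}$ over $\cP$ and $n^{-k/d}$ over
$\cP_\alpha$~\cite[Theorem~7.1]{BHHS}. As in~\cite{ABL}, these lower bounds
are quoted only for comparison.

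\section{Stability under Interpolation}\label{sec:stab}

The statements of this section are deterministic. They are proved in
Appendix~\ref{app:stab}.

\subsection{Graphs and Scattered Zeros}

We first write $M$ locally as a graph; compare~\cite[Lemma~2]{AL}. Put
$\rho:=\frac12\min\{\rmin,1/(4L_2)\}$.

\begin{lemma}\label{lem:graph}
Let $M\in\cC$ and $p\in M$, and let $\pi$ be the orthogonal projector onto
$T:=T_pM$. There is a $\cC^k$ map $G_p:\ball_T(0,\rho)\to T^\perp$ with
\[
G_p(0)=0,\quad \dd_0G_p=0,\quad \|\dd G_p\|\le1/3,\quad
\|\dd^jG_p\|\le C\ \ (2\le j\le k),
\]
such that $\Phi_p(v):=p+v+G_p(v)$ takes values in $M$, and
$y=\Phi_p(\pi(y-p))$ for all $y\in M\cap\ball(p,\rho)$.
\end{lemma}

In particular $\Phi_p$ is $2$-Lipschitz and $\II_p=\dd_0^2G_p$.

Next, norms on a finite-dimensional space are equivalent. So there is
$K=K_{d,k}\ge1$ such that every real polynomial $Q$ of degree less than $k$
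on $\R^d$ satisfies
\begin{equation}\label{eq:norming}
\|Q\|_*:=\max_{0\le j\le k}\ \sup_{\|v\|\le1}\|\dd^j_vQ\|
\le K\sup_{\|v\|\le1/4}|Q(v)| .
\end{equation}
We fix $\theta:=1/(4K)\le 1/4$.

\begin{definition}
A set $Y\subset M$ is \emph{$h$-dense at $p\in M$} if every point of
$M\cap\ball(p,h/2)$ is within $\theta h$ of a point of $Y$. This property
depends only on $Y\cap\ball(p,h)$.
\end{definition}

\begin{lemma}\label{lem:zeros}
Let $M\in\cC$, $p\in M$, $0<h\le\rho$ and $B>0$. Let
$F:\ball(p,2h)\to\R^D$ be $\cC^k$, with $\|\dd^jF\|\le B$ for $1\le j\le k$.
If $\|F\|\le Bh^k$ on a subset of $M\cap\ball(p,h)$ that is $h$-dense at $p$,
then
\[
\|\dd^j(F\circ\Phi_p)\|\le CBh^{k-j}\quad\text{on }\ball_{T_pM}(0,h),
\qquad 0\le j\le k .
\]
\end{lemma}

\subsection{Comparing Two Manifolds}

For $M,M'\in\cC$, we say that $M'$ \emph{fits $M$ at $p$ at scale $h$} if the
set $\{y\in M:\dd(y,M')\le h^k\}$ is $h$-dense at $p$. Primes denote objects
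attached to $M'$.

\begin{proposition}\label{prp:contact}
Suppose that $M'$ fits $M$ at $p$ at scale $h\le1\wedge(\rho/4)$. Let $p'$ be
a nearest point to $p$ on $M'$, and let $\pi,\pi'$ be the orthogonal
projectors onto $T_pM$ and $T_{p'}M'$. Then
\[
\|p-p'\|\le Ch^k,\qquad \|\pi-\pi'\|\le Ch^{k-1},\qquad
\|\II_p\|\le\|\II'_{p'}\|+Ch^{k-2}.
\]
\end{proposition}

The third bound handles a reach that comes from curvature, and the first two
handle a bottleneck. In the latter case the chord is normal to $M$, so the
tangent error enters only through its square. This explains the faster rate.

\begin{proposition}\label{prp:reach}
There is a constant $h_0>0$ with the following property. Let $M,M'\in\cC$
with $\rch(M)\le R_{\max}$, let $h\le h_0$, and put
$r:=R_{\max}\wedge\rch(M')$.
\begin{itemize}
\item[(i)] If $\|\II_p\|=1/\rch(M)$ and $M'$ fits $M$ at $p$ at scale $h$,
then $r\le\rch(M)+Ch^{k-2}$.
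\item[(ii)] If $(p,q)$ is a bottleneck of $M$ and $M'$ fits $M$ at both $p$
and $q$ at scale $h$, then $r\le\rch(M)+Ch^k$.
\end{itemize}
\end{proposition}

\section{Optimal Reach Estimation}\label{sec:opt}

\subsection{The Largest Compatible Reach}

With the convention $\sup\emptyset=0$, define
\begin{equation}\label{eq:estimator}
\wh r:=R_{\max}\wedge\sup\Bigl\{\rch(M') : M'\in\cC,\
\max_{1\le i\le n}\dd(X_i,M')<n^{-k/d}\Bigr\}.
\end{equation}
For each $M'$, the constraint is an open condition on $(X_1,\dots,X_n)$.
Hence $\wh r$ is lower semicontinuous, and so measurable. This is the only
purpose of the tolerance $n^{-k/d}$.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $n\ge1$,
\[
\sup_{P\in\cP}\E_{P^{\otimes n}}|\wh r-\rch(M)|\le Cn^{-(k-2)/d},
\]
and, for all $\alpha>0$,
\[
\sup_{P\in\cP_\alpha}\E_{P^{\otimes n}}|\wh r-\rch(M)|\le Cn^{-k/d}.
\]
The constant $C$ depends only on $d,k,\rmin,\mathbf L$ and $f_{\min}$. The
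second bound holds for every $P\in\cP$ whose support has a bottleneck.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The estimator does not involve
$\alpha$, so it adapts to the two regimes. No logarithm appears because the
sample has to be dense near at most two points, and not over all of $M$.

\subsection{The Two-Step Estimator}\label{sec:twostep}

We now recall the estimator of~\cite{ABL}. Let
$h:=(C_{d,k}f_{\max}^2f_{\min}^{-3}\log n/n)^{1/d}$ and $\ve:=\lambda h^k$,
where the constants $C_{d,k}$, $t$ and $\lambda$ are chosen large enough, in
this order. For each $i$, choose an orthogonal projector $\wh\pi_i$ with
$d$-dimensional range $\wh T_i$, and a patch
\[
\wh\Psi_i(v)=X_i+v+\sum_{j=2}^{k-1}\mathbb T_i^{(j)}(v^{\otimes j}),
\qquad v\in\wh T_i,\quad \|\mathbb T_i^{(j)}\|\le t^{j-1},
\]
so as to minimize the sum of $\|X_l-\wh\Psi_i(\wh\pi_i(X_l-X_i))\|^2$ over
the $X_l\in\ball(X_i,h)$. Let $\wh R_\ell$ be the smallest curvature radius
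of these patches over $\|v\|\le h/4$, and let
$\wh M:=\bigcup_i\wh\Psi_i(\ball_{\wh T_i}(0,7h/8))$.

Put $\dd_{\max}:=5^d/(\omega_df_{\min}\rmin^{d-1})$ and
$\mathrm s_{\max}:=\sqrt{D/(2D+2)}\,\dd_{\max}$. Let $\wh\dd$ be the minimum
of $\dd_{\max}$ and the shortest-path distance in the offset
$\wh M^\ve:=\{x:\dd(x,\wh M)\le\ve\}$. With $\delta:=\rmin/2$ and
$\sigma(a,r):=2r\arcsin(a/(2r))$, set
\[
\wh\sdr:=\mathrm s_{\max}\wedge\sup\bigl\{r>0:
\wh\dd(x,y)\le\sigma(\|x-y\|,r)\text{ for all }x,y\in\wh M
\text{ with }\delta\le\|x-y\|<2r\bigr\}.
\]

\begin{theorem}[{\cite[Theorem~6.6]{ABL}}]\label{thm:twostep}
For $n\ge2$, the risk of $\wh R_\ell\wedge\wh\sdr$ is at most
$C(\log n/n)^{(k-2)/d}$ over $\cP$, and at most $C_\alpha(\log n/n)^{k/d}$
over $\cP_\alpha$ for all $\alpha>0$. Here the constants may also depend on
$f_{\max}$ and on the tuning constants.
\end{theorem}

We prove this in Appendix~\ref{app:twostep}. Lemma~\ref{lem:zeros} replaces
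the tensor expansions of~\cite{AL,ABL}. The stability of the spherical
distortion radius is not needed, because $\wh\sdr$ can be compared with
$\rch(M)$ directly.

\section{Conclusion and Further Prospects}

The optimal rates for the reach follow from one bound on functions with
scattered zeros, applied at one or two points. Together with the lower bounds
of~\cite{BHHS}, Theorem~\ref{thm:main} determines the minimax risk up to
constants.

The estimator~\eqref{eq:estimator} is an optimization over a class of
manifolds, and we make no claim about computing it. It also requires
$d,k,\rmin,\mathbf L$ and $f_{\min}$ to be known. A tractable estimator with
the same logarithm-free rates would be of interest, as would an extension to
noisy samples.

\begin{thebibliography}{99}

\bibitem{ABL} E.~Aamari, C.~Berenfeld and C.~Levrard. Optimal reach
estimation and metric learning. \emph{Ann. Statist.} 51 (2023), 1086--1108.
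Statement numbers refer to arXiv:2207.06074, July 2022.

\bibitem{AKC} E.~Aamari, J.~Kim, F.~Chazal, B.~Michel, A.~Rinaldo and
L.~Wasserman. Estimating the reach of a manifold. \emph{Electron. J. Stat.}
13 (2019), 1359--1399.

\bibitem{AL} E.~Aamari and C.~Levrard. Nonasymptotic rates for manifold,
tangent space and curvature estimation. \emph{Ann. Statist.} 47 (2019),
177--204.

\bibitem{BHHS} C.~Berenfeld, J.~Harvey, M.~Hoffmann and K.~Shankar.
Estimating the reach of a manifold via its convexity defect function.
\emph{Discrete Comput. Geom.} 67 (2022), 403--438.

\bibitem{BLW} J.-D.~Boissonnat, A.~Lieutier and M.~Wintraecken. The reach,
metric distortion, geodesic convexity and the variation of tangent spaces.
\emph{J. Appl. Comput. Topol.} 3 (2019), 29--58.

\bibitem{CFM} A.~Cholaquidis, R.~Fraiman and L.~Moreno. Universally
consistent estimation of the reach. arXiv:2110.12208.

\bibitem{Cotsakis} R.~Cotsakis. Computable bounds for the reach and
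$r$-convexity of subsets of $\R^d$. arXiv:2212.01013.

\bibitem{Donoho} D.~L.~Donoho. One-sided inference about functionals of a
density. \emph{Ann. Statist.} 16 (1988), 1390--1420.

\bibitem{Federer} H.~Federer. Curvature measures. \emph{Trans. Amer. Math.
Soc.} 93 (1959), 418--491.

\bibitem{GPVW} C.~R.~Genovese, M.~Perone-Pacifico, I.~Verdinelli and
L.~Wasserman. Manifold estimation and singular deconvolution under Hausdorff
loss. \emph{Ann. Statist.} 40 (2012), 941--963.

\bibitem{JSW} K.~Jetter, J.~St\"ockler and J.~D.~Ward. Error estimates for
scattered data interpolation on spheres. \emph{Math. Comp.} 68 (1999),
733--747.

\bibitem{NWW} F.~J.~Narcowich, J.~D.~Ward and H.~Wendland. Sobolev bounds on
functions with scattered zeros, with applications to radial basis function
surface fitting. \emph{Math. Comp.} 74 (2005), 743--763.

\bibitem{NSW} P.~Niyogi, S.~Smale and S.~Weinberger. Finding the homology of
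submanifolds with high confidence from random samples. \emph{Discrete Comput.
Geom.} 39 (2008), 419--441.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:stab}}\label{app:stab}

\subsection{Graphs and Scattered Zeros}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
On $\ball_T(0,1/(4L_2))$ we have $\|\dd N_p\|\le1/4$. For $\|v\|\le\rho$, the
map $u\mapsto v-\pi N_p(u)$ is thus a contraction of this ball into its
interior. Its fixed point $u(v)$ is $\cC^k$ by the inverse function theorem,
and $\dd_vu=(I+\pi\,\dd_{u(v)}N_p)^{-1}$ has norm at most $4/3$.
Differentiating this identity bounds $\dd^ju$ for $j\le k$. Then
$G_p:=(I-\pi)N_p\circ u$ satisfies the stated bounds, and
$\Phi_p=\Psi_p\circ u$ takes values in $M$.

Now let $y\in M\cap\ball(p,\rho)$ and $x:=\Phi_p(\pi(y-p))$. Then
$y-x\in T^\perp$ and $\|y-x\|\le4\rho/3\le2\rmin/3$. Unit vectors of $T_xM$
have a component of norm at most $1/3$ in $T^\perp$, so
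$\dd(y-x,T_xM)\ge\frac23\|y-x\|$. Theorem~\ref{thm:federer} bounds the same
distance by $\frac13\|y-x\|$. Hence $y=x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
Let $g:=F\circ\Phi_p$. By the chain rule, $\|\dd^kg\|\le C_0B$ for a constant
$C_0\ge1$. Fix a unit vector $e\in\R^D$, and on the unit ball of $T_pM$ put
\[
\varphi(v):=\langle e,g(hv)\rangle/(C_0Bh^k).
\]
Then $\|\dd^k\varphi\|\le1$. So the Taylor polynomial $Q$ of $\varphi$ at $0$
of order $k-1$ satisfies $\|\dd^j(\varphi-Q)\|\le1$ for $0\le j\le k$.

Let $\|v\|\le1/4$. The point $\Phi_p(hv)$ is in $M\cap\ball(p,h/2)$, so it is
within $\theta h$ of some $y\in M\cap\ball(p,h)$ with $\|F(y)\|\le Bh^k$. By
Lemma~\ref{lem:graph}, $y=\Phi_p(hw)$ with $\|w-v\|\le\theta$. Thus
$|\varphi(w)|\le1$, $|Q(w)|\le2$ and $|Q(v)|\le2+\theta\|Q\|_*$. Now
\eqref{eq:norming} gives $\|Q\|_*\le2K+\|Q\|_*/4$, so $\|Q\|_*\le3K$.
Therefore $\|\dd^j\varphi\|\le3K+1$ for $0\le j\le k$. Rescale and take the
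supremum over $e$.
\end{proof}

\subsection{Comparing Two Manifolds}

\begin{proof}[Proof of Proposition~\ref{prp:contact}]
We have $\|p-p'\|\le\theta h+h^k\le2h$, so
$\ball(p,2h)\subset\ball(p',\rho)$. On $\ball(p,2h)$, define
\[
F(y):=(I-\pi')(y-p')-G'_{p'}(\pi'(y-p')).
\]
By Lemma~\ref{lem:graph}, $F$ vanishes on $M'$, is $2$-Lipschitz, and has
derivatives bounded by $C$ up to order $k$. So $\|F(y)\|\le2h^k$ whenever
$y\in\ball(p,h)$ and $\dd(y,M')\le h^k$. Lemma~\ref{lem:zeros} therefore
applies, and $g:=F\circ\Phi_p$ satisfies $\|\dd^j_0g\|\le Ch^{k-j}$.

Since $p'$ is a nearest point to $p$, we have $\pi'(p-p')=0$. The chain rule
then gives, for $u,v\in T_pM$,
\[
g(0)=p-p',\qquad \dd_0g(u)=(I-\pi')u,\qquad
\dd_0^2g(u,v)=(I-\pi')\II_p(u,v)-\II'_{p'}(\pi'u,\pi'v).
\]
The first identity yields the first bound. The second yields the second,
because $\|\pi-\pi'\|=\|(I-\pi')\pi\|$ for orthogonal projectors of equal
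rank: both sides are the sine of the largest principal angle. Finally,
$\II_p$ is normal to $M$, so
$\|\pi'\II_p\|=\|(\pi'-\pi)\II_p\|\le Ch^{k-1}$. The third identity now
yields the third bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:reach}]
Write $\tau:=\rch(M)$ and take $h_0\le1\wedge(\rho/4)$.

(i) By Proposition~\ref{prp:contact} and Theorem~\ref{thm:dichotomy} applied
to $M'$,
\[
1/\tau=\|\II_p\|\le\|\II'_{p'}\|+Ch^{k-2}\le1/r+Ch^{k-2}.
\]
Multiply by $r\tau\le R_{\max}^2$.

(ii) Apply Proposition~\ref{prp:contact} at $p$ and at $q$, and put
$w:=q'-p'$. Then $\|w-(q-p)\|\le Ch^k$. For $h_0$ small enough, it follows
that $\tau\le\|w\|\le2\tau+Ch^k$. Since $\pi(q-p)=0$,
\[
\|\pi'w\|\le\|w-(q-p)\|+2\tau\|\pi'-\pi\|\le Ch^{k-1}.
\]
Theorem~\ref{thm:federer} on $M'$ and Pythagoras' theorem give
\[
\|w\|^2\ge2r\,\|(I-\pi')w\|\ge2r\,\frac{\|(I-\pi')w\|^2}{\|w\|}
=2r\,\frac{\|w\|^2-\|\pi'w\|^2}{\|w\|}.
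\]
Hence
\[
r\le\frac{\|w\|}2+r\,\frac{\|\pi'w\|^2}{\|w\|^2}\le\tau+Ch^k+Ch^{2k-2},
\]
and we conclude because $2k-2\ge k$.
\end{proof}

\section{Proofs of Section~\ref{sec:opt}}

\subsection{The Largest Compatible Reach}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $P\in\cP$. Almost surely, $M$ is admissible in~\eqref{eq:estimator}, so
$\Delta:=\wh r-\rch(M)$ lies in $[0,R_{\max}]$. If $M$ has a bottleneck, call
it $(p,q)$ and set $\gamma:=k$. Otherwise, Theorem~\ref{thm:dichotomy}
provides $p=q$ with $\|\II_p\|=1/\rch(M)$, and we set $\gamma:=k-2$.

Let $n^{-1/d}\le h\le h_0$. The set $M\cap\ball(p,h/2)$ is contained in
$\Phi_p(\ball_{T_pM}(0,h/2))$. It is therefore covered by at most $C$ balls
of radius $\theta h/2$ centered on $M$, and the same holds at $q$.
By~\eqref{eq:mass}, each of these balls misses $\X_n$ with probability at
most $e^{-cnh^d}$. If none does, then $\X_n$ is $h$-dense at $p$ and $q$.
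Since $n^{-k/d}\le h^k$, every admissible $M'$ then fits $M$ at $p$ and $q$
at scale $h$. By Proposition~\ref{prp:reach},
\[
P^{\otimes n}(\Delta>C_1h^\gamma)\le Ce^{-cnh^d}
\]
for a constant $C_1$. Enlarging $C_1$ so that $C_1h_0^\gamma\ge R_{\max}$
makes this true for all $h\ge n^{-1/d}$. In other words,
\[
P^{\otimes n}\bigl(\Delta>C_1(u/n)^{\gamma/d}\bigr)\le Ce^{-cu}
\qquad\text{for all }u\ge1 .
\]
Integrating this tail gives $\E\Delta\le Cn^{-\gamma/d}$ when $\gamma>0$.
When $\gamma=0$, use $\Delta\le R_{\max}$. Finally, $\gamma\ge k-2$ over
$\cP$, and $\gamma=k$ over $\cP_\alpha$.
\end{proof}

\subsection{The Two-Step Estimator}\label{app:twostep}

Here we need one more published fact~\cite[Theorem~1]{BLW}: if $x,y\in M$ and
$\|x-y\|<2\rch(M)$, then their geodesic distance in $M$ is at most
$\sigma(\|x-y\|,\rch(M))$. Step~3 adapts comparisons from
\cite[Proposition~4.2 and Lemma~B.1]{ABL}, which we reprove in the form
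needed.

\begin{proof}[Proof of Theorem~\ref{thm:twostep}]
Write $\tau:=\rch(M)$. The loss is bounded, so we may assume that $n$ is
large.

\medskip\noindent\emph{Step 1: counting points.}
Let $s:=\theta h/3$ and $m:=f_{\min}\omega_d(4s/5)^d$. Take a maximal set of
points of $M$ at mutual distances greater than $2s$. The balls of radius $s$
around them are disjoint and have mass at least $m$, so there are at most
$1/m$ of them. The concentric balls of radius $2h$ have mass at most $Cm$, by
Lemma~\ref{lem:graph} and the bound $f_{\max}$.

By Chernoff's inequality, each small ball holds at least $nm/2$ sample points
and each large ball at most $Cnm$, outside an event of probability at most
$(2/m)e^{-nm/8}$. This probability is at most $n^{-k/d}$ for $C_{d,k}$ large
enough, so the event is negligible for both risk bounds. From now on we work
outside it. Then, for every $x\in M$, the ball $\ball(x,\theta h)$ holds at
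least $nm/2$ sample points, and $\ball(x,h)$ holds at most $Cnm$.

\medskip\noindent\emph{Step 2: the patches.}
Fix $i$, and put $p:=X_i$, $T:=T_pM$ and
$F(y):=y-\wh\Psi_i(\wh\pi_i(y-p))$. For $t$ large, the Taylor polynomial of
$\Phi_p$ of order $k-1$ is a competitor in the least squares problem, with
residuals at most $Ch^k$. So the minimal sum is at most $Cnm\,h^{2k}$.
Consequently, every ball $\ball(x,\theta h)$ with $x\in M\cap\ball(p,h/2)$
holds a sample point where $\|F\|\le Ch^k$. With $\phi:=\wh\pi_i(\Phi_p-p)$,
Lemma~\ref{lem:zeros} gives
\begin{equation}\label{eq:patch}
\|\dd^j(\Phi_p-\wh\Psi_i\circ\phi)\|\le Ch^{k-j}
\quad\text{on }\ball_T(0,h),\qquad j=0,1,2 .
\end{equation}
For $j=1$ at the origin, this says that $I-\wh\pi_i$ has norm at most $Ch$ on
$T$. So $J:=\wh\pi_i|_T:T\to\wh T_i$ is invertible, with
$\|J^{-1}\|\le1+Ch$. Also $\|\dd G_p\|\le Ch$ on $\ball_T(0,h)$. Thus
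$\phi=J+\wh\pi_iG_p$ is a local diffeomorphism on that ball. Its image
contains every $w\in\ball_{\wh T_i}(0,7h/8)$, because
$v\mapsto J^{-1}(w-\wh\pi_iG_p(v))$ is a contraction of $\ball_T(0,h)$.
Conversely, each point of $M$ is within $h/4$ of some $p=X_i$, and so equals
$\Phi_p(v)$ with $\|v\|\le h/4$ and $\|\phi(v)\|\le h/4$.

The norm of the second fundamental form of an immersion $\Psi$ is
\[
\max_{\|u\|=1}\ \dd\bigl(\dd^2\Psi(u,u),\operatorname{Im}\dd\Psi\bigr)\big/
\|\dd\Psi(u)\|^2 .
\]
It is invariant under reparametrization. It is Lipschitz in
$(\dd\Psi,\dd^2\Psi)$ as long as these are bounded and
$\|\dd\Psi(u)\|\ge\|u\|/2$ for all $u$. Writing $\dd_{\mathrm H}$ for the
Hausdorff distance, we therefore obtain from~\eqref{eq:patch}, for $\lambda$
large enough,
\begin{equation}\label{eq:curv}
\dd_{\mathrm H}(\wh M,M)\le\ve,\qquad
|1/\wh R_\ell-1/R_\ell(M)|\le Ch^{k-2}.
\end{equation}

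\medskip\noindent\emph{Step 3: the distortion radius.}
There is a constant $C_2$ such that, if $\delta\le a\le2r\le2R_{\max}$ and
$0\le b\le a+2\ve$, then
\begin{equation}\label{eq:sigma}
b<2(r+C_2\ve)\quad\text{and}\quad\sigma(b,r+C_2\ve)<\sigma(a,r)-9\ve .
\end{equation}
Indeed, let $\mu:=1+2\ve/a\le2$ and $\tilde r:=(r+C_2\ve)/\mu$. If
$C_2\ge4R_{\max}/\delta$, then $\tilde r\ge r+C_2\ve/4$, which gives the
first claim. The function $\sigma$ is homogeneous of degree one, increasing
in $a$, and at most $\pi a/2$. The power series of $\arcsin$ shows that
$\partial_r\sigma\le-a^3/(12r^3)$. Hence
\[
\sigma(b,r+C_2\ve)\le\mu\,\sigma(a,\tilde r)\le\sigma(a,\tilde r)+\pi\ve
\le\sigma(a,r)-cC_2\ve+\pi\ve ,
\]
and~\eqref{eq:sigma} follows for $C_2$ large. Note also that,
by~\eqref{eq:mass}, any ball of radius $\tau/2$ centered on $M$ has mass at
least $2\tau/\dd_{\max}$. So $\mathrm s_{\max}\ge\dd_{\max}/2\ge\tau$. If $M$
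has a bottleneck, two such balls are disjoint, and $\dd_{\max}\ge4\tau$.

For a lower bound on $\wh\sdr$, let $r:=\tau-C_2\ve$, and take $x,y\in\wh M$
with $\delta\le a:=\|x-y\|<2r$. Their nearest points $x_0,y_0$ on $M$ are at
distance $b\le a+2\ve$ from each other. The offset $\wh M^\ve$ contains $M$
and the segments $[x,x_0]$ and $[y,y_0]$. By the geodesic bound of~\cite{BLW}
and by~\eqref{eq:sigma},
$\wh\dd(x,y)\le\sigma(b,\tau)+2\ve\le\sigma(a,r)$. Thus
$\wh\sdr\ge\tau-C_2\ve$.

For an upper bound, suppose that $(p,q)$ is a bottleneck, and take
$x,y\in\wh M$ within $\ve$ of $p,q$. The offset $\wh M^\ve$ avoids the open
ball of radius $\tau-2\ve$ around $(p+q)/2$. Projecting onto the closure of
this ball shows that every path from $p$ to $q$ in $\wh M^\ve$ has length at
least $\pi(\tau-2\ve)$. Hence
\[
\wh\dd(x,y)\ge\pi\tau-9\ve=\sigma(2\tau,\tau)-9\ve
>\sigma(\|x-y\|,\tau+C_2\ve),
\]
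by~\eqref{eq:sigma} with $a=2\tau$ and $r=\tau$. Since $\|x-y\|\ge\delta$ and
$\sigma$ decreases in $r$, we get $\wh\sdr\le\tau+C_2\ve$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $k\ge3$. By~\eqref{eq:curv} and $R_\ell(M)\ge\tau$, we have
$\wh R_\ell\ge\tau-Ch^{k-2}$. Also $\wh\sdr\ge\tau-C_2\ve$. By
Theorem~\ref{thm:dichotomy}, either $R_\ell(M)=\tau$, and then
$\wh R_\ell\le\tau+Ch^{k-2}$, or $M$ has a bottleneck, and then
$\wh\sdr\le\tau+C_2\ve$. In both cases
$|\wh R_\ell\wedge\wh\sdr-\tau|\le Ch^{k-2}$.

Over $\cP_\alpha$, there is a bottleneck and $R_\ell(M)\ge\tau+\alpha$.
By~\eqref{eq:curv}, $\wh R_\ell\ge\tau$ once $n$ exceeds a constant depending
on $\alpha$. The error is then at most $C_2\ve$.

For $k=2$, the first bound is trivial. The patches are flat, so
$\wh R_\ell=\infty$, and the second bound follows from Step~3.
\end{proof}

\end{document}
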